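\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
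\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Lefschetz theorem for cluster type Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cluster type property passes from a Fano manifold to the manifolds in which it is a linear section. Let $X\subset Y$ be a smooth complete intersection, of dimension at least three, of divisors which are multiples of an ample class $L$, with $-K_X\sim L|_X$. If $X$ is of cluster type, then so is $Y$. In particular, $Y$ is rational. We also characterize, in all dimensions, when a strict fibration of Calabi--Yau pairs is of cluster type, and we deduce a cancellation theorem. Finally, we determine for which genera $g\geq 5$ and dimensions $n$ a general Mukai variety is of cluster type: there are exactly six exceptions. Every smooth Mukai variety with $g\geq 7$ and $n\geq 4$ is of cluster type.
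\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fano manifolds of large index are classified through their linear sections. If $Y$ has dimension $n$ and $-K_Y\sim (n-2)L$, then a smooth intersection of $n-3$ members of $|L|$ is a Fano threefold, and Mukai's classification of such manifolds~\cite{Muk89,BKM25} runs parallel to that of Fano threefolds~\cite{IP99}. The Lefschetz theorems compare the topology and the Picard groups along this sequence of sections. They give no birational information. For example, a smooth cubic threefold is irrational~\cite{CG72}, although its smooth hyperplane sections are rational.

A variety is of \emph{cluster type} if it compactifies an algebraic torus, up to codimension two, so that the invariant volume form acquires no zeros~\cite{EFM24,Cor25} (see Definition~\ref{def:chart}). Such varieties are rational. Ji and Moraga proved that the condition is constructible in families of Fano manifolds~\cite{JM25}. Alves da Silva, Figueroa, Moraga and Y\'a\~nez decided it for the general member of each family of smooth Fano threefolds, and for all members of most families~\cite{AFMY26}. They also proposed the classification in higher dimensions. Our main theorem shows that the cluster type property can be carried up from a section to the ambient manifold.

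\begin{theorem}\label{thm:lefschetz}
Let $Y$ be a projective manifold, let $L$ be an ample line bundle, and let $d_1,\dots,d_k$ be positive integers with $-K_Y\sim(1+d_1+\dots+d_k)L$. Let $s_i\in H^0(Y,d_iL)$ be sections whose common zero scheme $X$ is smooth, of codimension $k$, and of dimension at least three. Assume that $(X,B)$ is a cluster type pair. Then $B$ is cut out on $X$ by a section $s_0\in H^0(Y,L)$ for which
\[
\big(Y,\ \ddiv(s_0)+\ddiv(s_1)+\dots+\ddiv(s_k)\big)
\]
is a cluster type pair. In particular, $Y$ is rational.
\end{theorem}

There is no restriction on the Picard rank, and $X$ may be special in its linear system. The bound on the dimension is sharp, because smooth cubic surfaces are of cluster type.

Theorem~\ref{thm:lefschetz} is proved in Section~\ref{sec:lefschetz}. We outline the argument. The manifold $Y$ is swept out by deformations of $X$ which all contain $B$, and the resulting family of pairs is locally trivial along $B$. Invariance of plurigenera then allows us to deform the divisors in the complement of the torus. This use of invariance of plurigenera goes back to~\cite{JM25}, and Moraga and Oda proved that the cluster type property is constant in equisingular families of Fano threefold pairs~\cite[Theorem 1.1]{MO26}. However, tori in the closed fibers are not enough, as a pencil of cubic surfaces shows. The main point here is that, in dimension at least three, the torus is defined and split over the function field of the base.

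\subsection{Applications to Mukai varieties}
A \emph{Mukai variety} of genus $g$ is a projective manifold $X$ of dimension $n\geq 3$ with $\Pic(X)=\zz H$, where $H$ is ample, $-K_X\sim(n-2)H$, and $H^n=2g-2$. For $g\geq 5$ it is an intersection of quadrics. The following theorem extends the three-dimensional classification of~\cite{AFMY26} for these genera to all dimensions.

\begin{theorem}\label{thm:mukai}
A general Mukai variety of dimension $n$ and genus $g\geq 5$ is of cluster type if and only if
\[
(n,g)\notin\{(3,5),\ (3,6),\ (3,7),\ (3,8),\ (4,5),\ (4,6)\}.
\]
If $n\geq 4$ and $g\geq 7$, then every Mukai variety is of cluster type.
\end{theorem}

Thus the general threefold of genus $7$, which is rational but not of cluster type~\cite[Theorem 1.7]{AFMY26}, has no analogue among higher-dimensional Mukai varieties of genus at least $5$. The rationality of the varieties for which we construct tori was known; see~\cite{KP21} for $g\geq 7$. Cylinders and affine cells in Mukai fourfolds are studied in~\cite{PZ18,HT22}. Theorem~\ref{thm:mukai} is proved in Section~\ref{sec:mukai}.

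In arbitrary Picard rank, Theorem~\ref{thm:lefschetz} and~\cite[Theorems 1.4 and 1.8]{AFMY26} immediately give the following.

\begin{corollary}\label{cor:coindex}
Let $Y$ be a Fano manifold of dimension $n$ with $-K_Y\sim(n-2)L$. Assume that $n-3$ members of $|L|$ cut out a smooth rational threefold outside the families $1.3$, $1.5$, $1.6$, $2.4$ and $10.1$. Then $Y$ is of cluster type and contains a cylinder.
\end{corollary}

\subsection{Fibrations}
The last step of the proof of Theorem~\ref{thm:lefschetz} assembles a torus from tori in the base and in the generic fiber of a fibration. For strict fibrations, all tori arise in this way. Here a fibration $f\colon(X,B)\to(Z,C)$ of Calabi--Yau pairs is called \emph{strict} if it is equidimensional, $f^{-1}(C)\subseteq B$ as sets, and $Z\setminus C$ is klt.

\begin{theorem}\label{thm:fibration}
Let $f\colon (X,B)\to(Z,C)$ be a strict fibration of Calabi--Yau pairs of index one. Then $(X,B)$ is of cluster type if and only if $(Z,C)$ is of cluster type and the generic fiber is of cluster type over $\cc(Z)$.
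\end{theorem}

Moraga and Y\'a\~nez obtained criteria of this kind for conic fibrations and certain surface fibrations~\cite{MY24}; see also~\cite[Section 2.3]{AFMY26}. Theorem~\ref{thm:fibration} is proved in Section~\ref{sec:fibrations}. Applied to the two projections of a product, it gives a converse to~\cite[Lemma 2.9]{AFMY26}.

\begin{corollary}\label{cor:cancel}
Let $(X_1,B_1)$ and $(X_2,B_2)$ be Calabi--Yau pairs of index one with $X_i\setminus B_i$ klt. Their product is of cluster type if and only if both pairs are.
\end{corollary}

\subsection{Cases that are not covered}
We do not determine which special threefolds of genus $7$ are of cluster type, and we do not address their cylindricity. We also do not treat Mukai varieties of genus at most $4$. Finally, the proof of Theorem~\ref{thm:lefschetz} uses $-K_X\sim L|_X$ in order to keep $B$ fixed. It does not apply when $-K_X$ is a higher multiple of $L|_X$.

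Appendix~\ref{app:table} lists the families of Theorem~\ref{thm:mukai} and where each is treated.

\section{Preliminaries}

In this section, we fix the notation and state two theorems that we will quote. We work over $\cc$, except that generic fibers are varieties over function fields. A \emph{fibration} is a surjective morphism with connected fibers between normal projective varieties.

\subsection{Calabi--Yau pairs and torus charts}
Let $\Omega$ be a nonzero rational form of top degree on a normal projective variety $X$. For a prime divisor $D$ over $X$, we set
\[
a_\Omega(D):=1+\ord_D(\Omega).
\]
We identify prime divisors on different birational models when they define the same valuation. If $B:=-\ddiv_X(\Omega)$ is effective and $a_\Omega\geq 0$, then $(X,B)$ is a \emph{Calabi--Yau pair} of index one. In this case $a_\Omega$ is its log discrepancy, and the divisors with $a_\Omega(D)=0$ are its \emph{log canonical places}. We write
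\[
\dlog x:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
Such a form has at most simple poles on every model.

\begin{definition}\label{def:chart}
Let $X$ be a geometrically integral normal projective variety of dimension $n$ over a field $K$ of characteristic zero. Let $\Omega$ be a rational $n$-form without zeros on $X$, with polar divisor $B$. A \emph{torus chart} of $(X,B)$ over $K$ is a tuple $x=(x_1,\dots,x_n)$ of rational functions such that:
\begin{enumerate}
\item $K(X)=K(x_1,\dots,x_n)$;
\item $\Omega=c\dlog x$ for some $c\in K^\times$; and
\item every prime divisor of $\operatorname{Spec}K[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a prime divisor of $X$.
\end{enumerate}
If a torus chart exists, we say that $(X,B)$ and $X$ are of \emph{cluster type} over $K$.
\end{definition}

For $K=\cc$, this is~\cite[Definition 2.4]{AFMY26}. Over other fields, we require the torus to be split. The log canonical places of a cluster type pair are the valuations which are monomial in $x$.

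\begin{lemma}\label{lem:vertical}
Let $K$ be a function field over $\cc$ with a nonzero form $\eta$ of top degree. Consider the form $\Omega=\eta\wedge\dlog y$ on the purely transcendental extension $K(y_1,\dots,y_r)$. Let $P$ and $D$ be divisorial valuations of $K$ and $K(y)$, with $\ord_D|_K=e\ord_P$ for some $e\geq1$. Then
\[
a_\Omega(D)\geq e\,a_\eta(P).
\]
If equality holds, then there is $w\in\zz^r$ such that
\[
\ord_D\Big(\sum_m c_my^m\Big)=\min_m\big(e\ord_P(c_m)+\langle m,w\rangle\big)\qquad(c_m\in K).
\]
\end{lemma}

\begin{proof}
Choose a smooth model $Z$ of $K$ on which $P$ is a smooth divisor $\{h=0\}$. After shrinking $Z$, we have $\eta=h^{a_\eta(P)}\eta_0$ with $\ddiv(\eta_0)=-P$. The form $\Omega_0=\eta_0\wedge\dlog y$ has no zeros on $Z\times(\pp^1)^r$, and its polar divisor is reduced with simple normal crossings. Hence
\[
a_\Omega(D)-e\,a_\eta(P)=a_{\Omega_0}(D)\geq0,
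\]
and equality forces $D$ to be monomial in $h,y_1,\dots,y_r$.
\end{proof}

\subsection{Plurigenera and quasi-Albanese maps}
We say that a pair is \emph{snc over} $S$ if it has simple normal crossings and all its strata, including the total space, are smooth over $S$. The following is part of~\cite[Theorem 1.8]{HMX13}.

\begin{theorem}\label{thm:hmx}
Let $\cX\to S$ be a projective morphism of smooth varieties. Let $(\cX,\Delta)$ be a klt pair which is snc over $S$, with $\Delta$ big over $S$. If $m>0$ and $m\Delta$ is integral, then $h^0(\cX_t,m(K_{\cX_t}+\Delta_t))$ does not depend on $t\in S$.
\end{theorem}

If $S$ is affine, Grauert's theorem then shows that every such section on a fiber extends to $\cX$.

The second result is the case of irregularity zero of Kawamata's theorem on quasi-Albanese maps~\cite[Theorem 28 and Corollary 29]{Kaw81}.

\begin{theorem}\label{thm:kawamata}
Let $V$ be a dense open subset of a projective manifold $X$ with $H^1(X,\oo_X)=0$. Assume that $V$ has logarithmic Kodaira dimension zero. Then the lattice $\oo(V)^\times/\cc^\times$ has rank at most $n=\dim V$. If the rank equals $n$, then any basis defines a birational morphism $V\to\gm^n$.
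\end{theorem}

\section{Fibrations of cluster type pairs}\label{sec:fibrations}

In this section, we prove Theorem~\ref{thm:fibration}. A torus chart of the generic fiber may select the wrong vertical divisors. The following lemma corrects this.

\begin{lemma}\label{lem:lifting}
Let $X$ be a normal projective variety with
\[
\cc(X)=\cc(z_1,\dots,z_k,y_1,\dots,y_r),\qquad k+r=\dim X.
\]
Assume that:
\begin{enumerate}
\item the form $\Omega=\dlog z\wedge\dlog y$ has no zeros on $X$;
\item every prime divisor of $\gm^k\times\gm^r$ which dominates $\gm^k$ is a prime divisor of $X$; and
\item every prime divisor of $\gm^k$ is dominated by a prime divisor of $X$.
\end{enumerate}
Then $(X,-\ddiv\Omega)$ is of cluster type.
\end{lemma}

\begin{proof}
Let $P\subset\gm^k$ be a prime divisor, defined by an irreducible Laurent polynomial $h_P$. Choose a prime divisor $D_P$ of $X$ dominating $P$. For all but finitely many $P$, we can and do choose $D_P=P\times\gm^r$. By (1) and Lemma~\ref{lem:vertical},
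\[
1\geq a_\Omega(D_P)\geq\ord_{D_P}(h_P)\geq1 .
\]
Hence $D_P$ is monomial as in Lemma~\ref{lem:vertical}, with $e=1$ and some weight $w_P\in\zz^r$. Almost all the $w_P$ are zero. Set
\[
y_i':=y_i\prod_P h_P^{-w_{P,i}}.
\]
In the coordinates $(z,y')$, the divisor $P\times\gm^r$ is $D_P$ for every $P$. The horizontal divisors of the torus and the form $\Omega$ are unchanged. So $(z,y')$ is a torus chart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Let $\Omega_X$ and $\Omega_Z$ be the forms of the two pairs. Put $K=\cc(Z)$, $n=\dim X$ and $k=\dim Z$.

First, let $z$ be a torus chart of $(Z,C)$ and let $y$ be a torus chart of the generic fiber over $K$. Then $\Omega_X=g\,\Omega_Z\wedge\dlog y$ for some $g\in K^\times$. Let $P$ be a prime divisor of $Z$ and let $D\subset X$ be a prime divisor dominating it. Lemma~\ref{lem:vertical} gives
\[
a_{\Omega_X}(D)\geq e\big(a_{\Omega_Z}(P)+\ord_P(g)\big).
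\]
If $P\not\subseteq C$, then $a_{\Omega_Z}(P)=1$ and $a_{\Omega_X}(D)\leq1$. If $P\subseteq C$, then both log discrepancies vanish, because $f$ is strict. In both cases $\ord_P(g)\leq0$, so $g$ is constant. Lemma~\ref{lem:lifting} shows that $(X,B)$ is of cluster type.

Conversely, let $T=\gm^n$ be the torus of a chart of $(X,B)$. Since $Z\setminus C$ is klt, the poles of $\Omega_Z$ on a log resolution of $(Z,C)$ are logarithmic and lie over $C$. No prime divisor of $T$ is contained in $B$, so none of them maps into $C$. Pull-backs of logarithmic forms are logarithmic. Hence $f^*\Omega_Z$ is regular on $T$ and has logarithmic poles along $\pp^n\setminus T$. It is therefore a translation invariant $k$-form on $T$.

At a general point, the kernel of $f^*\Omega_Z$ is the tangent space to the fiber of $f$. So the general fibers are tangent to a fixed subspace of $\operatorname{Lie}(T)$ of dimension $n-k$. As they are algebraic and irreducible, they are birational to the cosets of a subtorus $T'$. Write $T=T''\times T'$, with coordinates $(z,y)$. Then $K=\cc(z)$, the form $\Omega_Z$ is a constant multiple of $\dlog z$, and $y$ is a torus chart of the generic fiber over $K$.

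Finally, let $P$ be a prime divisor of $T''$. Then $P\times T'$ is a vertical prime divisor of $X$. Since $f$ is equidimensional, its image is a prime divisor of $Z$, and the valuation of this image is $\ord_P$. Thus $z$ is a torus chart of $(Z,C)$.
\end{proof}

\section{The Lefschetz theorem}\label{sec:lefschetz}

In this section, we prove Theorem~\ref{thm:lefschetz}. In Subsection~\ref{subsec:family}, we construct a family of deformations of $(X,B)$ with trivial monodromy on the log canonical places. In Subsection~\ref{subsec:generic}, we find a torus chart on its generic fiber. In Subsection~\ref{subsec:ambient}, we pass to $Y$.

\subsection{Deformations with fixed boundary}\label{subsec:family}

\begin{notation}\label{not:family}
We keep the assumptions of Theorem~\ref{thm:lefschetz}. Put $n=\dim X$, and fix a torus chart $x$ of $(X,B)$. By adjunction, $-K_X\sim L|_X$.

The Lefschetz theorem for ample vector bundles~\cite[Theorem 7.1.1]{Laz04} gives $H^2(Y,\zz)\simeq H^2(X,\zz)$. Both manifolds are Fano, so
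\begin{equation}\label{eq:pic}
\Pic(Y)\simeq\Pic(X).
\end{equation}
Kodaira vanishing gives $H^j(Y,mL)=0$ for $m\leq0$ and $0<j<\dim Y$. By the Koszul resolution of $\oo_X$, the equation of $B$ therefore extends to a section $s_0\in H^0(Y,L)$. We set
\[
\cX:=\{(p,t)\in Y\times\af^k\mid s_i(p)=t_i\,s_0(p)^{d_i}\text{ for }1\leq i\leq k\}.
\]
The section $s_0$ cuts out $\cB:=B\times\af^k$ on $\cX$. Since $L$ is ample and $\dim B=n-1$, every fiber $X_t$ of $\cX\to\af^k$ has pure dimension $n$. Hence this morphism is flat. We have $X_0=X$ and
\begin{equation}\label{eq:open}
\cX\setminus\cB\simeq Y\setminus\{s_0=0\}.
\end{equation}
Let $\cX^\circ\subseteq\cX$ be the open set on which $\cX\to\af^k$ is smooth. Let $W\subset X$ be the union of the log canonical centers of $(X,B)$ of codimension at least two. Note that $W\subseteq\operatorname{Sing}(B)$.
\end{notation}

\begin{lemma}\label{lem:choice}
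The set $W$ is connected, and $s_0$ can be chosen so that $W\times\af^k\subseteq\cX^\circ$.
\end{lemma}

\begin{proof}
Consider the dual complex of the log canonical places which appear on a log resolution of $(X,B)$. The pair is crepant birational to a toric pair, so this complex is a sphere of dimension $n-1\geq2$ (see~\cite[Proposition 11]{dFKX17}). It remains connected when we remove the finitely many vertices given by the components of $B$. The images in $X$ of the strata of the remaining cells cover $W$, and incident cells give nested strata. Hence $W$ is connected.

Along $W$, the differential $ds_0$ vanishes on $T_X$. So
\[
ds_0=\sum_{i=1}^k c_i\,ds_i\quad\text{along }W,\qquad c_i\in H^0(W,(1-d_i)L).
\]
If $d_i=1$, then $c_i$ is constant, because $W$ is connected, reduced and projective. Replacing $s_0$ with $s_0-\sum_{d_i=1}c_is_i$, we may assume that these constants vanish. At a point of $W$, the differential of $s_i-t_is_0^{d_i}$ along $Y$ is then
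\[
ds_i\quad\text{if }d_i\geq2,\qquad\qquad ds_i-t_i\sum_{d_j\geq2}c_j\,ds_j\quad\text{if }d_i=1.
\]
These covectors are linearly independent for every $t$.
\end{proof}

From now on, we fix $s_0$ as in Lemma~\ref{lem:choice}.

\begin{lemma}\label{lem:trivial}
Let $(b,\tau)\in\cB\cap\cX^\circ$. Near $(b,\tau)$, the pair $(\cX,\cB)$ is \'etale locally isomorphic over $\af^k$ to $(X_\tau,B)\times\af^k$, by an isomorphism which is the identity on $B\times\af^k$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be local coordinates on $X_\tau$ at $b$. The function $u_i$ on $X_\tau$ and the function $u_i|_B$ on $B\times\af^k$ agree on the scheme-theoretic intersection $B\times\{\tau\}$. So they are the restrictions of a function $\hat u_i$ on a neighborhood of $(b,\tau)$ in $\cX$. The maps $(\hat u,t)$ and $(u,t)$, from $\cX$ and from $X_\tau\times\af^k$ to $\af^n\times\af^k$, are \'etale at $(b,\tau)$ and agree on $B\times\af^k$. Their fiber product is a common \'etale neighborhood, and it contains a diagonal copy of $B\times\af^k$. A section of an \'etale map is an open immersion. Hence, near the marked point, this copy is the preimage of $B\times\af^k$ under either projection.
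\end{proof}

Let $D_1,\dots,D_\ell$ be the prime divisors of $X$ which are neither components of $B$ nor divisors of the torus of the chart $x$.

\begin{proposition}\label{prop:resolution}
There are an affine neighborhood $S$ of $0\in\af^k$, over which $\cX$ is smooth, and a projective birational morphism $\pi\colon\cX'\to\cX_S$, which is an isomorphism outside $\cB$, with the following properties.
\begin{enumerate}
\item The pair $(\cX',\cE)$ is snc over $S$, where $\cE=\sum_j\cE_j$ is the reduced preimage of $\cB$.
\item We have $K_{\cX'/S}+\cE\sim\cF:=\sum_ja_j\cE_j$, where $a_j\geq0$ is the log discrepancy of $\cE_j$ with respect to $(\cX_S,\cB)$.
\item Every stratum of $\cE^0:=\sum_{a_j=0}\cE_j$ has connected fibers over $S$.
\item On the central fiber $X'$, the strict transform $D'$ of $D_1+\dots+D_\ell$ contains no stratum of $\cE^0|_{X'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
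Take a log resolution of $(\cX^\circ,\cB)$ by an algorithm which commutes with smooth morphisms~\cite[Theorem 3.26]{Kol07}. By Lemma~\ref{lem:trivial}, it is \'etale locally a product with $\af^k$. So all its strata are smooth over $\af^k$. Let $\cX'$ be its restriction to an affine neighborhood $S$ of $0$ over which $\cX$ is smooth. This gives (1). Adjunction gives $K_{\cX_S/S}+\cB\sim0$. Each $\cE_j$ meets the central fiber and $(X,B)$ is log canonical, so (2) follows.

We prove (3). It is clear for the strict transforms of the components of $\cB$. Let $\mathcal W\subseteq B\times S$ be the union of the images of the other strata of $\cE^0$. By Lemma~\ref{lem:trivial}, for each $b\in B$ the set of $t\in S$ with $(b,t)\in\mathcal W$ is open and closed. Hence $\mathcal W=W\times S$.

Let $V$ be one of these other strata, and let $\overline V$ be its closure in the resolution of $\cX^\circ$. Then $\overline V$ is a stratum lying over $W\times\af^k$. By Lemma~\ref{lem:choice}, it is proper, as well as smooth, over the whole of $\af^k$. Its Stein factorization is a connected finite \'etale cover of $\af^k$, which must be trivial. So $V$ has connected fibers.

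To obtain (4), we blow up strata of $\cE^0$. These blow-ups preserve (1)--(3), and by (3) every stratum of $\cE^0|_{X'}$ is the central fiber of a stratum of $\cE^0$. On each cone of monomial valuations of $\cE^0|_{X'}$, the function $v\mapsto v(D')$ is the minimum of finitely many integral linear functions. After finitely many blow-ups of strata, it becomes linear on each cone (see~\cite[Section 2]{DP85}). Every monomial valuation then has value zero on the strict transform of $D'$. This is (4).
\end{proof}

\subsection{A torus in the generic fiber}\label{subsec:generic}
We keep the notation of Proposition~\ref{prop:resolution} and put $F=\cF|_{X'}$. We will shrink $S$ around $0$ when needed.

\begin{lemma}\label{lem:rigid}
Every effective divisor $G$ on $X'$ supported on $F+D'$ satisfies $h^0(X',G)=1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a rational function with poles only along $F+D'$. The prime divisors of the torus appear on $X'$, and none of them is a component of $F+D'$. So $\varphi$ is a Laurent polynomial in $x$.

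Let $v$ be a divisorial valuation which is monomial in $x$. It is a log canonical place, so its center on $X'$ is a stratum of $\cE^0|_{X'}$. By Proposition~\ref{prop:resolution}(1) and (4), this stratum is not contained in the support of $F+D'$. Hence $v(\varphi)\geq0$. As this holds for all such $v$, the Laurent polynomial $\varphi$ is constant.
\end{proof}

\begin{lemma}\label{lem:extend}
There are an integer $N>0$ and effective divisors $\cG_1,\dots,\cG_\ell$ on $\cX'$, not containing $X'$, such that $\cG_i|_{X'}$ is supported on $F+D'$ and has push-forward $ND_i$ on $X$.
\end{lemma}

\begin{proof}
Let $G_i$ be obtained from the pull-back of $D_i$ to $X'$ by deleting the components of $\cE^0|_{X'}$. It is effective and supported on $F+D'$. By~\eqref{eq:pic} and Proposition~\ref{prop:resolution}(3), there is a divisor $\cM_i$ on $\cX'$ with $\cM_i|_{X'}\sim G_i$.

The divisor $\cB$ is ample over $S$. Subtracting a suitable small exceptional divisor from $\pi^*\cB$, we obtain an effective $\qq$-divisor $\mathcal H$ which is ample over $S$ and has support equal to $\cE$. Choose rational numbers $0<\delta\ll\epsilon\ll1$. Then $\epsilon\mathcal H+\delta\cM_i$ is ample over $S$ for every $i$. Let $\mathcal A_i\sim_\qq\epsilon\mathcal H+\delta\cM_i$ be a small multiple of a general very ample divisor, and set
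\[
\Delta_i:=\cE-\epsilon\mathcal H+\mathcal A_i .
\]
After shrinking $S$, the pair $(\cX',\Delta_i)$ is klt and snc over $S$, the divisor $\Delta_i$ is big over $S$, and
\[
K_{\cX'/S}+\Delta_i\sim_\qq\cF+\delta\cM_i .
\]
Let $m$ be sufficiently divisible. By Theorem~\ref{thm:hmx}, the divisor $m(F+\delta G_i)$ is the restriction to $X'$ of a member $\cG_i$ of $|m(\cF+\delta\cM_i)|$. Since $F$ is exceptional over $X$, the lemma holds with $N=m\delta$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $K=\cc(t_1,\dots,t_k)$. The generic fiber $(X_K,B_K)$ of $(\cX,\cB)\to\af^k$ is of cluster type over $K$.
\end{proposition}

\begin{proof}
Let $\Omega_K$ be a form on $X_K$ with divisor $-B_K$. Put $\cG=\sum_i\cG_i$, let $X'_K$ be the generic fiber of $\cX'$, and set
\[
V:=X'_K\setminus\Supp(\cE+\cG)\subseteq X_K\setminus B_K .
\]
We show that $V$ is a split torus up to codimension two.

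\emph{Step 1: units on $V$.} Write
\[
\ddiv_X(x_j)=\sum_i\alpha_{ji}D_i+B^{(j)},
\]
where $B^{(j)}$ is supported on $B$. The divisor
\[
\sum_i\alpha_{ji}\,\pi_*\cG_i+N\,(B^{(j)}\times S)
\]
on $\cX_S$ restricts to $\ddiv(x_j^N)$ on $X$. Since $H^1(X,\oo_X)=0$, it becomes principal after shrinking $S$. So it is the divisor of a rational function $\xi_j$ which restricts to $x_j^N$ on $X$. Each $\xi_j$ is a unit on $V$. The relative form $\dlog\xi$ is nonzero on $X$, hence on $X_K$. Thus $\xi_1,\dots,\xi_n$ are algebraically independent over $K$.

\emph{Step 2: logarithmic plurigenera.} By Lemma~\ref{lem:rigid} and upper semicontinuity,
\begin{equation}\label{eq:one}
h^0\big(X'_K,\,m(K_{X'_K}+\cE+\cG)\big)=h^0\big(X'_K,\,m(\cF+\cG)\big)\leq1
\end{equation}
for all $m\geq1$. Every logarithmic $m$-canonical form of $V$ belongs to the space on the left, and $\dlog\xi$ is a nonzero logarithmic form of $V$. So $V$ has logarithmic Kodaira dimension zero.

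\emph{Step 3: descent.} Apply Theorem~\ref{thm:kawamata} over the algebraic closure $\overline K$, which is isomorphic to $\cc$ as a field. By Step~1, the lattice
\[
M=\oo(V_{\overline K})^\times/\overline K{}^\times
\]
has rank $n$, and the $\xi_j$ generate a subgroup of finite index. The Galois group of $K$ fixes this subgroup, so it acts trivially on $M$. By Hilbert's Theorem 90, a basis of $M$ is represented by units $y_1,\dots,y_n\in\oo(V)^\times$. They define a birational morphism $y\colon V\to\mathbb G^n_{m,K}$.

\emph{Step 4: conclusion.} By~\eqref{eq:one} for $m=1$, the forms $\dlog y$ and $\Omega_K$ are proportional over $K$. Since $\Omega_K$ vanishes nowhere on $V$, the morphism $y$ is \'etale. Being birational, it is an open immersion. If its complement contained a divisor, the equation of that divisor would be a unit on $V$ which is not a constant times a monomial in $y$. This contradicts the choice of $y$. Hence $y$ is a torus chart over $K$.
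\end{proof}

\subsection{A torus in the ambient manifold}\label{subsec:ambient}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
Let $\sigma$ be a nowhere vanishing section of $K_Y+(1+\sum d_i)L$, and set $\Omega_Y=\sigma/(s_0s_1\cdots s_k)$. This form has no zeros, and its polar divisor is $B_Y=\sum_{i=0}^k\ddiv(s_i)$. By~\eqref{eq:open}, we have $\cc(Y)=K(X_K)$, with $t_i=s_i/s_0^{d_i}$. For general $\tau\in\af^k$, the residue along $X_\tau$ of
\[
\frac{\sigma}{s_0\prod_i(s_i-\tau_is_0^{d_i})}=\Omega_Y\prod_i\frac{t_i}{t_i-\tau_i}
\]
has divisor $-B$. In other words, $\Omega_Y=\dlog t\wedge\Omega_K$ for a form $\Omega_K$ on $X_K$ with divisor $-B_K$. Let $y$ be the torus chart given by Proposition~\ref{prop:generic}. Then
\[
\dlog t\wedge\dlog y=h\,\Omega_Y\qquad\text{for some }h\in K^\times .
\]

We claim that $h$ is constant. The morphism $t\colon Y\setminus\{s_0=0\}\to\af^k$ is flat and surjective. So each prime divisor $P\subset\gm^k$ is dominated by a prime divisor $D$ of $Y$. Lemma~\ref{lem:vertical} gives
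\[
1\geq a_{\Omega_Y}(D)\geq e\,(1-\ord_P(h)),
\]
and hence $\ord_P(h)\geq0$. Thus $h$ is a Laurent polynomial in $t$, and so it is regular on $Y\setminus B_Y$. Along each component of $B_Y$, the form $\Omega_Y$ has a pole, while $h\,\Omega_Y$ has at most a simple pole. So $h$ is regular on all of $Y$, which proves the claim.

The functions $(t,y)$ now satisfy the three assumptions of Lemma~\ref{lem:lifting}. We conclude that $(Y,B_Y)$ is of cluster type.
\end{proof}

\section{Mukai varieties}\label{sec:mukai}

In this section, we prove Theorem~\ref{thm:mukai}, using the models of~\cite{Muk89,BKM25}. Genus $9$ and $10$ follow from Theorem~\ref{thm:lefschetz}. In genus $5$ to $8$ the general threefold is not of cluster type, and we argue directly.

\subsection{Genus 9 and 10}

\begin{proposition}\label{prop:9-10}
Every Mukai variety of genus $9$ or $10$ is of cluster type.
\end{proposition}

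\begin{proof}
A general three-dimensional linear section is a smooth prime Fano threefold of the same genus. It is of cluster type by~\cite[Section 5.1]{AFMY26}. Now apply Theorem~\ref{thm:lefschetz}.
\end{proof}

\subsection{Projections with cubic Jacobian}
Let $X$ be a Mukai variety of dimension $n$ and genus at least $5$, and let $\widehat X$ be its affine cone with the vertex removed. The torus in the next lemma is obtained by projecting from a singular point of the boundary, as in the criterion for $\pp^3$ recalled in~\cite[Proposition 2.11]{AFMY26}.

\begin{lemma}\label{lem:cubic}
Let $y=(y_0,\dots,y_n)\colon\widehat X\to\af^{n+1}$ be given by linear forms, and let $G$ be a cubic form on $\af^{n+1}$. Assume that:
\begin{enumerate}
\item $y$ is an isomorphism over $\{G\neq0\}$, and its ramification divisor is $\ddiv(G\circ y)$; and
\item the cubic $\{G=0\}\subset\pp^n$ has a double point whose tangent cone has rank at least two.
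\end{enumerate}
Then $X$ is of cluster type.
\end{lemma}

\begin{proof}
After a linear change of coordinates,
\[
G=y_0\,q+c(y_1,\dots,y_n),\qquad q=y_1y_2+q_0(y_3,\dots,y_n).
\]
Set $y_n=1$. The $n$ functions $G,q,y_1,y_3,\dots,y_{n-1}$ identify the open subset of $\af^n$ on which none of them vanishes with $\gm^n$, since we can solve first for $y_2$ and then for $y_0$. By (1), this torus is an open subset of $X$. Its volume form is
\[
\pm\frac{dy_0\wedge\dots\wedge dy_{n-1}}{G\,y_3\cdots y_{n-1}} .
\]
Again by (1), the form $\omega=dy_0\wedge\dots\wedge dy_n/G$ is regular and nowhere zero on $\widehat X$. The volume form of the torus is the contraction of $\omega/(y_3\cdots y_n)$ with the Euler vector field. So it has no zeros on $X$.
\end{proof}

\begin{remark}\label{rem:linear}
We will check condition (1) as follows. Suppose that a smooth variety $U$ is cut out, in a vector bundle of rank $r$ over a smooth variety $Z$, by $r$ equations which are affine-linear on the fibers. Suppose that the determinant $R$ of their linear parts is not identically zero. Then $U\to Z$ is an isomorphism over $\{R\neq0\}$. Its ramification divisor is $\ddiv(R)$, because the matrix of linear parts is a presentation of $\Omega_{U/Z}$. Ramification divisors add under composition, and they can be computed outside a subset of codimension two. Note that the base locus of a nontrivial linear system of hyperplane sections of $X$ has codimension at least two, as $\Pic(X)=\zz H$.
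\end{remark}

\subsection{Genus 7 and 8}
Here we project from a tangent space. Kuznetsov and Prokhorov used these projections to study rationality~\cite{KP21}.

\begin{proposition}\label{prop:7-8}
Every Mukai variety $X$ of genus $7$ or $8$ and dimension $n\geq4$ is of cluster type.
\end{proposition}

\begin{proof}
The variety $X$ is a transverse linear section of the spinor tenfold or of $\Gr(2,6)$, respectively. Let $p\in X$ be a general point. The scheme of lines through $p$ is the intersection of $\pp(T_pX)$ with $\Gr(2,5)\subset\pp^9$ or with $\pp^1\times\pp^3\subset\pp^7$, respectively. All these lines are free, so the scheme is smooth of dimension $n-4$. Let $V\subseteq T_pX$ be a general subspace of dimension four. Then $\pp(V)$ meets $\Gr(2,5)$ transversally in five points, or meets $\pp^1\times\pp^3$ transversally in four points.

\emph{Genus $7$.} The cone over the spinor tenfold has coordinates $(u,A,z)$, where $u\in\cc$, $A$ is a skew-symmetric $5\times5$ matrix, and $z\in\cc^5$. Its equations are $Az=0$ and $uz=\Pf(A)$, where $\Pf(A)$ is the vector of signed $4\times4$ Pfaffians. We may assume that $p=(1,0,0)$. If $z\neq0$ and $Az=0$, then $\Pf(A)$ is a multiple of $z$, and this determines $u$. So the locus $z\neq0$ of the cone is the total space of the rank six bundle $\bigwedge^2z^\perp$ over $\cc^5\setminus0$.

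The variety $X$ is cut out by $10-n$ linear forms in $(A,z)$. Choose linear forms $a_1,\dots,a_{n-4}$ in $A$ which cut out $V$ in $T_pX$, and set $y=(z,a)$. Remark~\ref{rem:linear} applies to $y$, with six equations. Since $\det\bigwedge^2z^\perp\simeq\oo_{\pp^4}(-3)$, their determinant is a cubic form $G(z)$. It vanishes precisely when $Az=0$ for some nonzero $A\in V$.

The five matrices of rank two in $\pp(V)$ contribute five planes to this locus. The others contribute the image of $\pp(V)$ under $\Pf$. As $\Gr(2,5)$ is arithmetically Gorenstein, the five points are in linearly general position, and the Pfaffians span the quadrics through them. The closure of the image is therefore the Segre cubic, and $G$ is its equation. The Segre cubic has ordinary double points, so Lemma~\ref{lem:cubic} applies.

\emph{Genus $8$.} Write $\cc^6=U\oplus\cc^4$, with $p=[U]$, and use Pl\"ucker coordinates
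\[
(u,A,z)\in\textstyle\bigwedge^2U\oplus(U\otimes\cc^4)\oplus\bigwedge^2\cc^4 .
\]
Let
\begin{equation}\label{eq:plucker}
Q=z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}.
\end{equation}
For $z\neq0$ with $Q(z)=0$, let $S_z\subset\cc^4$ be the corresponding plane. The locus $z\neq0$ of the cone over $\Gr(2,6)$ is the total space of the rank four bundle $U\otimes S_z$ over $\{Q=0\}\setminus0$. Choose $a_1,\dots,a_{n-4}$ as before. Remark~\ref{rem:linear} applies to $(z,a)$, with four equations. Their determinant is a section $R$ of $\oo_{\Gr(2,4)}(2)$. It vanishes precisely when $V$ meets $U\otimes S_z$ nontrivially.

The four points $v_i\otimes e_i$ of $\pp(V)\cap(\pp^1\times\pp^3)$ span $V$, since the Segre variety is arithmetically Cohen--Macaulay. The $v_i$ are pairwise independent, for otherwise the intersection would contain a line. The $e_i$ form a basis of $\cc^4$, for otherwise $\pp(V)$ would lie in the span $\pp^5$ of some $\pp^1\times\pp^2$ and would meet it in positive dimension.

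In this basis, the tensor $\sum x_iv_i\otimes e_i$ determines the point $z_{ij}=(v_i\wedge v_j)x_ix_j$. The zero set of $R$ consists of these points and of four planes. So $R\neq0$, and $R$ vanishes on a prime divisor of $\Gr(2,4)$ which lies in no hyperplane. The same divisor lies on $z_{12}z_{34}=\lambda z_{13}z_{24}$ for some $\lambda\neq0$. Hence we may take
\[
R=z_{12}z_{34}-\lambda z_{13}z_{24}.
\]
Finally, we eliminate $z_{23}$ using~\eqref{eq:plucker}. The remaining coordinates $y$ satisfy Lemma~\ref{lem:cubic}(1) with $G=z_{14}R$. The point at which only $z_{14}$ is nonzero is a double point of rank four. So Lemma~\ref{lem:cubic} applies.
\end{proof}

\subsection{Genus 5 and 6}
Here we use the classical projection from a plane.

\begin{proposition}\label{prop:5-6}
A general Mukai variety $X$ of genus $5$ or $6$ and dimension $n\geq5$ is of cluster type.
\end{proposition}

\begin{proof}
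\emph{Genus $5$.} The variety $X$ is an intersection of three quadrics in $\pp^{n+3}$. Since $3(n+1)\geq18$, it contains a plane~\cite[Th\'eor\`eme 2.1]{DM98}. So we may assume that it is given by
\[
\sum_{j=1}^3m_{ij}(y)\,u_j+q_i(y)=0\qquad(i=1,2,3),
\]
where the $m_{ij}$ and $q_i$ are general linear and quadratic forms in $y=(y_0,\dots,y_n)$. By Remark~\ref{rem:linear}, Lemma~\ref{lem:cubic}(1) holds with $G=\det(m_{ij})$. The matrix has rank one along a nonempty subvariety of codimension four in $\pp^n$. There $G$ has double points of rank four, so Lemma~\ref{lem:cubic} applies.

\emph{Genus $6$.} The variety $X$ is a quadric section of $\Gr(2,5)$ if $n=5$, and of the cone over $\Gr(2,5)$ if $n=6$. Use Pl\"ucker coordinates $(A,z)\in\cc^4\oplus\bigwedge^2\cc^4$, with one more coordinate $w$ if $n=6$. For $z\neq0$, the equations of the Grassmannian say that $Q(z)=0$ and $A\in S_z$, in the notation of~\eqref{eq:plucker}.

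By~\cite[Theorem 4.3]{DK19}, the variety $X$ contains a $\sigma$-plane. We may take it to be the plane with coordinates $A_1,A_2,A_3$. So we may assume that the quadric is
\[
A_1\ell_1+A_2\ell_2+A_3\ell_3+q=0,
\]
where the $\ell_i$ and $q$ are general linear and quadratic forms in the other $n+2$ coordinates. Apply Remark~\ref{rem:linear} to the projection to these coordinates. The two conditions on $A\in S_z$ are the value of $A_4$ and the equation of the quadric. Their determinant is, up to sign,
\[
R=z_{14}\ell_1+z_{24}\ell_2+z_{34}\ell_3 .
\]
This is a quadratic form of rank six in at least seven variables. Let $o\in\pp^{n+1}$ be a general point of its vertex $\{z_{i4}=\ell_i=0\}$. Then $Q(o)=0$. As the $\ell_i$ are general, $z(o)\neq0$, so $o$ is a smooth point of $\{Q=0\}$.

Choose coordinates $(x,y_0,\dots,y_n)$ with $o=(1,0,\dots,0)$. Then $R$ depends only on $y$, and $Q=x\,T(y)+Q_0(y)$ with $T\neq0$. Eliminating $x$, we see that $y$ satisfies Lemma~\ref{lem:cubic}(1) with $G=TR$. The restriction of $R$ to $\{T=0\}$ has rank at least four. So a general point of $\{T=R=0\}$ is a double point of $G$ of rank two, and Lemma~\ref{lem:cubic} applies.
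\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mukai}]
Genus $12$ occurs only for $n=3$, and it is treated in~\cite[Section 5.2]{AFMY26}. The other positive assertions are Propositions~\ref{prop:9-10}, \ref{prop:7-8} and~\ref{prop:5-6}.

General threefolds of genus $5$, $6$ and $8$ are irrational (see~\cite{Bea77,IP99}). A general threefold of genus $7$ is not of cluster type by~\cite[Theorem 1.7]{AFMY26}. Very general fourfolds of genus $5$ and $6$ are irrational, by~\cite{HPT18} and~\cite{BMP26} respectively. Since the cluster type locus is constructible~\cite[Theorem 1.2]{JM25}, general members of these two families are not of cluster type.
\end{proof}

\appendix

\section{Table of Mukai varieties of genus at least five}\label{app:table}

\begin{center}
\small
\begin{tabular}{|c|l|c|l|l|}
\hline
$g$ & Model & $n$ & Cluster type & Reference\\
\hline
$5$ & three quadrics in $\pp^{n+3}$ & $3,4$ & general member is not & \cite{Bea77,HPT18}\\
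 & & $\geq5$ & general member & Proposition~\ref{prop:5-6}\\
\hline
$6$ & Gushel--Mukai variety & $3,4$ & general member is not & \cite{Bea77,BMP26}\\
 & & $5,6$ & general member & Proposition~\ref{prop:5-6}\\
\hline
$7$ & section of the spinor tenfold & $3$ & general member is not & \cite{AFMY26}\\
 & & $4$--$10$ & every member & Proposition~\ref{prop:7-8}\\
\hline
$8$ & section of $\Gr(2,6)$ & $3$ & no member & \cite{IP99}\\
 & & $4$--$8$ & every member & Proposition~\ref{prop:7-8}\\
\hline
$9$ & section of $\operatorname{LGr}(3,6)$ & $3$--$6$ & every member & Proposition~\ref{prop:9-10}\\
\hline
$10$ & section of the $G_2$-fivefold & $3$--$5$ & every member & Proposition~\ref{prop:9-10}\\
\hline
$12$ & zero locus in $\Gr(3,7)$ & $3$ & every member & \cite{AFMY26}\\
\hline
\end{tabular}
\end{center}

\end{document}
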